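\documentclass[aps,pra,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Coherence gain and reversibility in quadrature basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squeezing can increase quadrature coherence although it is an incoherent transformation. We show that this is one case of a law valid for every quantum channel. For all multi-mode Gaussian channels we obtain in closed form the largest increase of the $l_1$ norm and of the relative entropy of coherence, over Gaussian and non-Gaussian inputs. We also prove that quadrature coherence is asymptotically reversible: the least logarithmic squeezing per copy needed to convert one state into another is the difference of their relative entropies of coherence.
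\end{abstract}

\maketitle

\section{Introduction}

Coherence expresses how far a state is from a mere mixture of the values of an observable. To regard it as a resource we must know how much of it a device can produce, and which states can be exchanged for which.

For discrete bases these questions are well understood. Incoherent operations do not increase the standard quantifiers \cite{BCP14}, the relative entropy of coherence is a distillation rate \cite{WY16}, and the theory is reversible under operations that commute with dephasing \cite{Ch18}. The relative entropy also serves for the photon-number basis \cite{ZSLF16,Xu16}.

Quadratures are different, since no density matrix is diagonal in their basis and complete dephasing is not a channel. Ares and Luis \cite{AL23} treated incoherence as a limit of physical states. They found that displacements, and beam splitters and two-mode squeezers with real coefficients, preserve coherence. The squeezing $X\to\lambda X$ is incoherent too, yet it multiplies the $l_1$ norm by $\lambda$ and adds $\ln\lambda$ to the relative entropy. They suggested amplification as another candidate for this effect. More recently, Sajnok and Costa \cite{SC26} built a resource theory on dephasing of finite resolution, with a resolution-dependent relative entropy as a monotone. To our knowledge, neither the optimal gain of noisy channels nor any conversion rate has been determined for this basis.

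In this work we obtain both. In Sec.~\ref{gen} we extend the squeezing law to an inequality valid for all channels, with $\lambda$ replaced by a factor $\kappa$ that is read off from diagonal inputs. In Sec.~\ref{gau} we find the exact gain of every Gaussian channel for both quantifiers of Ref.~\cite{AL23}. In particular, phase-insensitive amplification always lowers coherence, whereas loss can raise it. In Sec.~\ref{many} we show that the entropic law is the only restriction on the conversion of many copies. This gives an operational meaning to the relative entropy of Ref.~\cite{AL23}, negative values included.

Several tools are borrowed. Applying a channel to an operator of infinite trace, and saturating the resulting bound with hot Gaussian states, follows Holevo's treatment of the entropy gain \cite{Ho10}. Charging a process for the factor by which it expands a reference operator is an idea from thermodynamics \cite{FR18}. Our conversion protocol contains a test-and-prepare map of the kind used in discrete theories \cite{BG15,RFWA18,ZLYCM18}.

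\section{Coherence for multi-mode quadratures}

We consider $N$ modes with amplitudes $a_j=X_j+iY_j$, and set $P=2Y$, so that $[X_j,P_k]=i\delta_{jk}$. A state $\rho=\sum_i|\psi_i\rangle\langle\psi_i|$ has kernel $\rho(x,x')=\sum_i\psi_i(x)\psi_i^*(x')$ and quadrature distribution $p_\rho(x)=\sum_i|\psi_i(x)|^2$, where $x\in\mathbb{R}^N$. The quantifiers of Ref.~\cite{AL23} are
\begin{align}
\cC(\rho)&=\int dx\,dx'\,|\rho(x,x')|,\\
\cS(\rho)&=h(p_\rho)-H(\rho),
\end{align}
with $h(p)=-\int p\ln p$ and $H(\rho)=-\tr(\rho\ln\rho)$. The second one is their relative entropy without its divergent constant.

We use $\cS$ only for \emph{regular} states, those with $H(\rho)$ and $\int p_\rho|\ln p_\rho|$ finite. States of finite energy are regular. Their second moments bound $H$ and the entropies of $X$ and $P$ from above, and then the entropic uncertainty relation \cite{BM75} bounds $h(p_\rho)$ from below.

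For a real invertible matrix $R$, let $(T\psi)(x)=\lambda^{-1/2}\psi(R^{-1}x)$ with $\lambda=|\det R|$. A change of variables gives
\begin{equation}
\label{sq}
\cC(T\rho T^\dagger)=\lambda\,\cC(\rho),\quad
\cS(T\rho T^\dagger)=\cS(\rho)+\ln\lambda .
\end{equation}
This summarizes the results of Ref.~\cite{AL23} on squeezers and beam splitters.

\section{Diagonal operators and relative entropy}

\subsection{Diagonal operators}

By a diagonal operator we mean
\begin{equation}
f(X)=\int dx\,f(x)|x\rangle\langle x| ,
\end{equation}
with $f\ge0$ integrable. It is not a state, but it is a positive self-adjoint operator with which states can be compared. We identify positive operators with their quadratic forms, which may take the value $+\infty$. Thus $\langle\phi|f(X)|\phi\rangle=\int f|\phi|^2$ for all $\phi\in L^2$. Inequalities and increasing limits, written $\uparrow$, refer to these forms.

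Let $k_\sigma$ be the centered Gaussian probability density on $\mathbb{R}^N$ with covariance $\sigma^2I$, and let $\Delta_\sigma\rho$ have kernel $k_\sigma(x-x')\rho(x,x')$. Up to the factor $k_\sigma(0)$, this is the state $\rho$ after a random displacement of $P$. If $\eta_i$ is the Fourier transform of $\phi^*\psi_i$, then
\begin{equation}
\langle\phi|\Delta_\sigma\rho|\phi\rangle
=\sum_i\int\frac{du}{(2\pi)^N}\,e^{-\sigma^2|u|^2/2}|\eta_i(u)|^2 .
\end{equation}
Monotone convergence and Plancherel's theorem give
\begin{equation}
\label{up}
\Delta_\sigma\rho\uparrow\Delta\rho\equiv p_\rho(X)
\quad\text{as }\sigma\downarrow0 .
\end{equation}
So every diagonal operator is an increasing limit of multiples of physical states.

A channel $\Lambda$ with Kraus operators $K_k$ acts on any positive form $Z$ by
\begin{equation}
\langle\phi|\Lambda(Z)|\phi\rangle=\sum_k\langle K_k^\dagger\phi|Z|K_k^\dagger\phi\rangle .
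\end{equation}
This action preserves order and increasing limits. By Eq.~(\ref{up}), $\Lambda(f(X))$ does not depend on the Kraus representation.

\subsection{Coherence volume}

The link between $\cC$ and $\cS$ will be the volume
\begin{equation}
\cV(Z)=\inf\left\{\int dx\,g(x)\;:\;Z\le g(X)\right\},
\end{equation}
which is infinite if there is no such $g$. Clearly $\cV(f(X))=\int f$. Its discrete counterpart is one plus the robustness of coherence \cite{PCB16}, whose logarithm is a conditional max-entropy \cite{LZY18}. Continuous conditional entropies are developed in Ref.~\cite{FBT14}.

As in the discrete case \cite{PCB16}, positive trace-class operators satisfy
\begin{equation}
\label{VC}
\cV(Z)\le\cC(Z),\quad\text{with equality for rank one.}
\end{equation}
Indeed, $2|\phi(x)\phi(x')|\le|\phi(x)|^2+|\phi(x')|^2$ shows that $Z\le g(X)$ for $g(x)=\int dx'|Z(x,x')|$. Conversely, evaluate $|\psi\rangle\langle\psi|\le g(X)$ on $\phi=1_Fe^{i\arg\psi}$, where $1_F$ is the indicator of any bounded set. This gives $(\int_F|\psi|)^2\le\int g$.

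We also need that, for bounded positive $Z_m$,
\begin{equation}
\label{cont}
Z_m\uparrow Z\quad\Longrightarrow\quad\cV(Z)=\sup_m\cV(Z_m).
\end{equation}
Only the inequality $\le$ requires proof. Take a finite $c>\sup_m\cV(Z_m)$, and $g_m$ with $Z_m\le g_m(X)$ and $\int g_m\le c$. By the theorem of Koml\'os \cite{Ko67}, a bounded sequence in $L^1$ has a subsequence whose arithmetic means converge almost everywhere. We pass to it, and call the means $\bar g_m$ and their limit $g$. Fatou's lemma gives $\int g\le c$. For $m>l$ we have $(1-l/m)Z_l\le\bar g_m(X)$. Hence $1_FZ_l1_F\le g(X)$ for every set $F$ on which the convergence is uniform. By Egorov's theorem, an increasing sequence of such sets covers almost all of the space. Since $Z_l$ is bounded, $Z_l\le g(X)$ for all $l$, and so $\cV(Z)\le c$.

\subsection{Relative entropy}

For a state of finite entropy and a positive self-adjoint $W$ with $\tr(\rho|\ln W|)<\infty$, let
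\begin{equation}
S(\rho\|W)=-H(\rho)-\tr(\rho\ln W).
\end{equation}
For regular states $\cS(\rho)=S(\rho\|\Delta\rho)$, with no divergent term to discard.

We need three estimates for $n$ copies. They rest on the typical-subspace method \cite{BS03}; related Stein lemmas for subalgebras are found in Refs.~\cite{GR24,BGR26}. Fix $\delta>0$, and let $\Pi_n$ and $Q_n$ be the spectral projectors defined, respectively, by
\begin{align}
|n^{-1}\ln\rho^{\otimes n}+H(\rho)|&\le\delta,\nonumber\\
|n^{-1}\ln W^{\otimes n}-\tr(\rho\ln W)|&\le\delta .
\end{align}
Then $\tr\,\Pi_n\le e^{n[H(\rho)+\delta]}$. By the law of large numbers, both projectors have probability tending to one in $\rho^{\otimes n}$. They therefore disturb this state by a vanishing amount in the trace norm $\|\cdot\|_1$.

First, the test $E_n'=Q_n\Pi_nQ_n$ satisfies $\tr(E_n'\rho^{\otimes n})\to1$. The bounds on $\tr\,\Pi_n$ and on $Q_nW^{\otimes n}$ give
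\begin{equation}
\label{t1}
\tr(E_n'Z)\le e^{-n[S(\rho\|W)-2\delta]}\quad\text{if }0\le Z\le W^{\otimes n}.
\end{equation}

For the other two estimates, $\rho$ is regular and $W=\Delta\rho$. Then $Q_n$ is the indicator of the typical set of $p_\rho$. The operator $\rho_n=Q_n\Pi_n\rho^{\otimes n}Q_n$ is at most $e^{-n[H(\rho)-\delta]}Q_n$, so that
\begin{equation}
\label{t2}
\rho_n\le e^{n[\cS(\rho)+2\delta]}\Delta(\rho^{\otimes n}),\quad
\|\rho_n-\rho^{\otimes n}\|_1\to0 .
\end{equation}

Finally, we build a test that works against all diagonal operators at once. Let $\pi_n(x)=\sum_i|e_i(x)|^2$, where the $e_i$ are an orthonormal basis of the range of $\Pi_n$, and let
\begin{equation}
F_n=\{x:\pi_n(x)\le e^{-n[\cS(\rho)-3\delta]}\}.
\end{equation}
Since $\int\pi_n=\tr\,\Pi_n$, the complement of $F_n$ has measure at most $e^{n[h(p_\rho)-2\delta]}$. On the typical set the probability density is at most $e^{-n[h(p_\rho)-\delta]}$. So the probability of $F_n$ tends to one, and $E_n=1_{F_n}\Pi_n1_{F_n}$ satisfies $\tr(E_n\rho^{\otimes n})\to1$. Moreover,
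\begin{align}
|E_n(x,x')|&\le e^{-n[\cS(\rho)-3\delta]},\label{t3a}\\
\tr(E_nZ)&\le e^{-n[\cS(\rho)-3\delta]}\,\cV(Z).\label{t3}
\end{align}
The first line is the Cauchy--Schwarz inequality. The second holds because $Z\le g(X)$ implies $\tr(E_nZ)\le\int_{F_n}g\pi_n$.

\section{Coherence of Gaussian states}
\label{gs}

The characteristic function of a state is
\begin{align}
\chi_\rho(u,v)&=\tr\big[\rho\,e^{i(u\cdot X+v\cdot P)}\big]\nonumber\\
&=\int dx\,e^{iu\cdot x}\rho(x+v/2,x-v/2).
\end{align}
Therefore $\cC(\rho)=\int dv\,c_\rho(v)$, where $c_\rho(v)$ is the total variation of the complex measure whose Fourier transform is $u\mapsto\chi_\rho(u,v)$.

We write $V[u,v]$ for the quadratic form of a real matrix $V\ge0$. On completing the square, $u\mapsto e^{-V[u,v]/2}$ is seen to be the transform of a Gaussian measure, possibly degenerate, times a phase. Its total variation is
\begin{equation}
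\label{tv}
\exp\Big(-\tfrac12\min_uV[u,v]\Big).
\end{equation}
For a Gaussian state with covariance matrix $V$, whose $X$ block is $V_X$, integration over $v$ yields
\begin{equation}
\label{CG}
\cC=(2\pi)^{N/2}\sqrt{\det V_X/\det V}.
\end{equation}

Each symplectic eigenvalue $\nu\ge1/2$ of $V$ contributes $\int_{\nu-1/2}^{\nu+1/2}dy\ln(ey)\le\ln(e\nu)$ to the entropy \cite{HW01}. Thus
\begin{equation}
\label{HG}
H\le N+\tfrac12\ln\det V,\qquad \cS\ge\ln\cC-N/2 ,
\end{equation}
and both gaps tend to zero when all the symplectic eigenvalues diverge.

\section{Coherence gain of arbitrary transformations}
\label{gen}

For a channel from $N$ to $M$ modes we define
\begin{align}
\kappa(\Lambda)&=\sup_{f\ge0,\ \int f=1}\cV\big(\Lambda(f(X))\big),\\
\kappa_1(\Lambda)&=\sup_{\cC(\rho)<\infty}\cC(\Lambda\rho)/\cC(\rho).
\end{align}
Let us show the following. \emph{For every channel, $\kappa$ is the least constant such that}
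\begin{equation}
\label{lawV}
\cV(\Lambda\rho)\le\kappa\,\cV(\rho)
\end{equation}
\emph{for all states. Whenever $\rho$ and $\Lambda\rho$ are regular,}
\begin{equation}
\label{lawS}
\cS(\Lambda\rho)\le\cS(\rho)+\ln\kappa .
\end{equation}
\emph{Moreover $\kappa_1\ge\kappa$, with equality if $\Lambda$ is unitary, or if it has Kraus operators each of which maps diagonal operators to diagonal operators.}

\subsection{Volume}

If $\rho\le g(X)$, then $\Lambda\rho\le\Lambda(g(X))$, so $\cV(\Lambda\rho)\le\kappa\int g$. This proves Eq.~(\ref{lawV}).

Conversely, for $\int f=1$ let $Z_\sigma=\Delta_\sigma(|\sqrt f\rangle\langle\sqrt f|)$. Since $2\sqrt{f(x)f(x')}\le f(x)+f(x')$, we have $\cV(Z_\sigma)\le\cC(Z_\sigma)\le1$. Suppose that $\Lambda$ never multiplies $\cV$ by more than $c$, or never multiplies $\cC$ by more than $c$. In both cases $\cV(\Lambda Z_\sigma)\le c$. Equations (\ref{up}) and (\ref{cont}) then give $\cV(\Lambda(f(X)))\le c$. Hence $\kappa$ is optimal in Eq.~(\ref{lawV}), and $\kappa_1\ge\kappa$.

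\subsection{Relative entropy}

Suppose that $\Lambda(\Delta\rho)\le W$ for a positive self-adjoint $W$. Then $Z=\Lambda(\Delta_\sigma\rho)\le W$. This means that $Z^{1/2}$ agrees with a contraction times $W^{1/2}$ on the domain of the latter, a property inherited by tensor powers. So $\Lambda^{\otimes n}(\Delta_\sigma(\rho^{\otimes n}))\le W^{\otimes n}$. Letting $\sigma\to0$ and using Eq.~(\ref{t2}),
\begin{equation}
\label{dom}
\Lambda^{\otimes n}(\rho_n)\le e^{n[\cS(\rho)+2\delta]}W^{\otimes n}.
\end{equation}

Take $W=g(X)$, and apply the test (\ref{t3}) built for the state $\Lambda\rho$. The left-hand side passes it with probability tending to one. This forces
\begin{equation}
\cS(\Lambda\rho)-3\delta\le\cS(\rho)+2\delta+\ln\textstyle\int g .
\end{equation}
Letting $\delta\to0$ and optimizing over $g$ proves Eq.~(\ref{lawS}). For general $W$, the test (\ref{t1}) gives in the same way
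\begin{equation}
\label{dp}
S(\Lambda\rho\|W)\le\cS(\rho),
\end{equation}
whenever the left-hand side is defined.

\subsection{The $l_1$ norm}

Divide the input space into cubes of volume $w$ with indicators $1_j$, and let $\varphi_j=1_j/\sqrt w$. Under either hypothesis on $\Lambda$, the volume of $\Lambda(1_j(X))$ is the sum of the volumes of its Kraus terms. Since $|\varphi_j\rangle\langle\varphi_j|\le1_j(X)$, the rank-one case of Eq.~(\ref{VC}) gives
\begin{equation}
\sum_k\left(\int|K_k\varphi_j|\right)^2\le\kappa w .
\end{equation}
By the Cauchy--Schwarz inequality, $\cC(\Lambda(|\varphi_j\rangle\langle\varphi_l|))\le\kappa w$ for all $j$ and $l$. If $\tilde\rho$ is the compression of $\rho$ to the span of finitely many $\varphi_j$, then
\begin{equation}
\cC(\Lambda\tilde\rho)\le\kappa w\sum_{j,l}|\langle\varphi_j|\rho|\varphi_l\rangle|\le\kappa\,\cC(\rho).
\end{equation}
As the cubes shrink and fill the space, $\Lambda\tilde\rho\to\Lambda\rho$ in trace norm. The kernels converge in $L^2$, and so almost everywhere along a subsequence. Fatou's lemma gives $\kappa_1\le\kappa$, which completes the proof. Some hypothesis is to be expected here, since already in discrete bases the $l_1$ norm can grow under channels that preserve the diagonal states \cite{BX17}.

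\subsection{Squeezing and dephasing covariance}

A diffeomorphism $x\to\theta(x)$ defines a unitary that maps $f(X)$ to $f(\theta^{-1}(X))$. Therefore $\kappa_1=\kappa=\sup|\det\theta'|$, which is $\lambda$ for linear $\theta$. We can now see why an incoherent transformation may add coherence. In a discrete basis the total weight of a diagonal operator is its trace, which channels conserve. In the quadrature basis $\int f$ is not a trace, and it need not be conserved.

We call a channel \emph{dephasing covariant} if $\Lambda(\Delta\rho)=\Delta(\Lambda\rho)$ for all states. Such channels have $\kappa=1$, so they never increase $\cS$. A channel that commutes with one $\Delta_\sigma$ commutes with its powers, which are multiples of $\Delta_{\sigma/\sqrt m}$. By Eq.~(\ref{up}) it is dephasing covariant. This includes random displacements, and the covariant operations of Ref.~\cite{SC26} for Gaussian dephasing.

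\section{Gaussian case}
\label{gau}

Up to a displacement, which does not affect coherence, a Gaussian channel from $N$ to $M$ modes is given by \cite{HW01}
\begin{equation}
\label{gc}
\chi_{\Lambda\rho}(u,v)=\chi_\rho(Au+Bv,Cu+Dv)\,e^{-G[u,v]/2}.
\end{equation}
Here $A,B,C,D$ are the real $N\times M$ blocks of a matrix $L$, and the real symmetric noise matrix obeys
\begin{equation}
\label{cp}
G+\tfrac i2(\Omega-L^t\Omega L)\ge0 ,
\end{equation}
where $\Omega$ is the symplectic form. Apart from noise, the output quadratures are $A^tX+C^tP$ and $B^tX+D^tP$. The decisive condition is
\begin{equation}
\label{inc}
C=0,\qquad\mathrm{rank}\,D=N .
\end{equation}

When it holds, a real orthogonal mixing of the output modes brings $D$ to the form $(D_1\ 0)$, with $D_1$ square and invertible. This splits the output into a group 1 of $N$ modes and a group 2 of $M-N$ modes, with $u=(u_1,u_2)$ and $v=(v_1,v_2)$. We define
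\begin{align}
\lambda&=|\det D_1|^{-1}=\det(DD^t)^{-1/2},\\
V_\tau[u_2,v_2]&=\min_{u_1}G[(u_1,u_2),(0,v_2)] .\label{tau}
\end{align}
The minimizing $u_1$ can be chosen linear in $(u_2,v_2)$. On the subspace so defined $Cu+Dv=0$, so $L^t\Omega L$ vanishes, while $\Omega$ reduces to the symplectic form of group 2. Equation (\ref{cp}) then says that $V_\tau$ is the covariance matrix of a centered Gaussian state $\tau$. For $M=N$ we set $\cC(\tau)=1$ and $\cS(\tau)=0$.

The result is as follows. \emph{If Eq.~(\ref{inc}) holds, then}
\begin{align}
\sup_\rho\ \cC(\Lambda\rho)/\cC(\rho)&=\lambda\,\cC(\tau),\label{gC}\\
\sup_\rho\ [\cS(\Lambda\rho)-\cS(\rho)]&=\ln\lambda+\cS(\tau),\label{gS}
\end{align}
\emph{where the suprema run over all states of finite $\cC$ and of finite energy, respectively. Otherwise both suprema are infinite, and there are inputs with $\cC\to0$ whose outputs have $\cC$ bounded away from zero.} Thus Eq.~(\ref{inc}) characterizes the Gaussian channels that preserve the incoherent limit of Ref.~\cite{AL23}.

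\subsection{Channels with unbounded gain}

If $C\ne0$, choose $y\in\mathbb{R}^N$ with $C^ty\neq0$. If $C=0$ and $\mathrm{rank}\,D<N$, choose $y\ne0$ with $D^ty=0$. Let $\rho_s$ be the Gaussian state obtained by adding $s(y\cdot v)^2$ to the covariance form of the vacuum. As $s\to\infty$, we have $\cC(\rho_s)\to0$ by Eq.~(\ref{CG}). Also $\cS(\rho_s)\to-\infty$, because $h$ is fixed and $H$ diverges.

The output covariance is $V+szz^t$, where $V$ is that of $\Lambda\rho_0$ and $z=(C^ty,D^ty)$. By Eq.~(\ref{CG}),
\begin{equation}
\frac{\cC(\Lambda\rho_s)^2}{\cC(\Lambda\rho_0)^2}
=\frac{1+s\,y^tCV_X^{-1}C^ty}{1+s\,z^tV^{-1}z}.
\end{equation}
This has a positive limit in the first case and equals one in the second. By Eq.~(\ref{HG}), $\cS(\Lambda\rho_s)$ is bounded below as well. This settles the case in which Eq.~(\ref{inc}) fails.

\subsection{Bound on the $l_1$ norm}

From now on Eq.~(\ref{inc}) holds. The channel is the transformation (\ref{sq}) with $R=D_1^{-1}$, followed by a Gaussian channel with the same $G$, with $C=0$, and with $D=(I\ 0)$. It suffices to treat the latter, for which $Dv=v_1$ and $\lambda=1$.

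At fixed $v$, the first factor in Eq.~(\ref{gc}) is the Fourier transform of the image under $A^t$ of the measure
\begin{equation}
e^{ix\cdot Bv}\rho(x+v_1/2,x-v_1/2)\,dx .
\end{equation}
Taking images does not increase the total variation, and the total variation of a convolution is at most the product of those of its factors. With Eq.~(\ref{tv}) we get
\begin{equation}
\label{cv}
c_{\Lambda\rho}(v)\le c_\rho(v_1)e^{-\Gamma[v]/2},\quad\Gamma[v]=\min_uG[u,v].
\end{equation}
Now $e^{-\Gamma[0,v_2]/2}=c_\tau(v_2)$. Completing the square in $v_2$,
\begin{equation}
\label{int}
\int dv_2\,e^{-\Gamma[v]/2}=\cC(\tau)\exp\Big(-\tfrac12\min_{v_2}\Gamma[v]\Big)\le\cC(\tau).
\end{equation}
Integration of Eq.~(\ref{cv}) gives $\cC(\Lambda\rho)\le\cC(\tau)\cC(\rho)$.

\subsection{Bound on the relative entropy}

Let $\rho$ have finite energy, so that $\rho'=\Lambda\rho$ does too. Let $p_1$ be the distribution of the quadratures $X_1$ of group 1 in $\rho'$, and let $\rho_{x_1}$ be the state of group 2 conditioned on the outcome $x_1$.

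By Eq.~(\ref{gc}), $\Lambda(\Delta_\sigma\rho)$ has characteristic function $k_\sigma(v_1)\chi_{\rho'}(u,v)$. So it is $\rho'$ dephased in group 1 alone. The argument leading to Eq.~(\ref{up}), with $\phi^*\psi_i$ integrated over $x_2$, gives
\begin{equation}
\Lambda(\Delta\rho)=W\equiv\int dx_1\,p_1(x_1)|x_1\rangle\langle x_1|\otimes\rho_{x_1}.
\end{equation}
We have $-\tr(\rho'\ln W)=h(p_1)+\int p_1H(\rho_{x_1})$, and both terms converge absolutely because the energy is finite. The chain rule for $h$ then yields
\begin{equation}
\label{chain}
\cS(\rho')=S(\rho'\|W)+\int dx_1\,p_1(x_1)\cS(\rho_{x_1}).
\end{equation}
The first term is at most $\cS(\rho)$ by Eq.~(\ref{dp}).

For the second term we evaluate Eq.~(\ref{gc}) at $v=(0,v_2)$:
\begin{multline}
\int dx_1\,e^{iu_1\cdot x_1}p_1(x_1)\chi_{\rho_{x_1}}(u_2,v_2)=\chi_\tau(u_2,v_2)\\
\times\chi_\rho(Au+Bv,0)\,e^{-(G[u,v]-V_\tau[u_2,v_2])/2}.
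\end{multline}
Here $\chi_\rho(\cdot,0)$ is the transform of $p_\rho$, and the quadratic form $G-V_\tau$ is nonnegative by Eq.~(\ref{tau}). So the last line is the characteristic function of a classical probability distribution for $x_1$ and a phase-space point of group 2. Conditioning this distribution on $x_1$, and using uniqueness of the Fourier transform, we find that almost every $\rho_{x_1}$ is a randomly displaced $\tau$. Random displacements have $\kappa=1$, so $\cS(\rho_{x_1})\le\cS(\tau)$ by Eq.~(\ref{lawS}). Hence $\cS(\rho')\le\cS(\rho)+\cS(\tau)$.

\subsection{Saturation of both bounds}

Take the Gaussian input with covariance form $\epsilon|u|^2+s|v|^2$, where $\epsilon s\ge1/4$. The output form is
\begin{equation}
G_\epsilon[u,v]+s|v_1|^2,\quad G_\epsilon=G+\epsilon|Au+Bv|^2 .
\end{equation}
Let $\tau_\epsilon$ be defined by Eq.~(\ref{tau}) with $G_\epsilon$ in place of $G$. Its covariance decreases to $V_\tau$ as $\epsilon\to0$, because the infima over $\epsilon$ and $u_1$ commute. So $\cC(\tau_\epsilon)\to\cC(\tau)$ and $\cS(\tau_\epsilon)\to\cS(\tau)$. We let $s\to\infty$ first, and then $\epsilon\to0$.

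By Eq.~(\ref{tv}), $\cC(\Lambda\rho)/\cC(\rho)$ is the average of the integral (\ref{int}), formed with $G_\epsilon$, over a centered Gaussian $v_1$ of covariance $I/s$. It tends to $\cC(\tau_\epsilon)$. This proves Eq.~(\ref{gC}).

The joint covariance of $X_1$, $X_2$ and $P_2$ at the output does not depend on $s$. Apply the Gaussian unitary, controlled by $X_1$, that subtracts from $(X_2,P_2)$ their linear regression on $X_1$. It leaves group 2 in the reduced state $\tau_\epsilon$ and does not change $X_1$. It adds to $P_1$ a fixed linear combination of $X_1$, $X_2$ and $P_2$, so the covariance of $P_1$ is still $sI+O(1)$. We now use subadditivity, and Eq.~(\ref{HG}) for group 1 together with $\det V\le\det V_X\det V_P$:
\begin{multline}
H(\Lambda\rho)\le H(\tau_\epsilon)+N+\tfrac12\ln\det V_{X_1}\\
+\tfrac N2\ln s+o(1).
\end{multline}
Since $h(p_{\Lambda\rho})=\frac12\ln\det(2\pi eV_{X_1})+h(p_{\tau_\epsilon})$, we get
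\begin{equation}
\cS(\Lambda\rho)\ge\cS(\tau_\epsilon)+\frac N2\ln\frac{2\pi}{es}+o(1).
\end{equation}
All symplectic eigenvalues of the input diverge, so $\cS(\rho)=\frac N2\ln[2\pi/(es)]+o(1)$ by Sec.~\ref{gs}. This proves Eq.~(\ref{gS}).

\subsection{Loss and amplification}

For $M=N$ the gain of a channel obeying Eq.~(\ref{inc}) is $1/|\det D|$, whatever $A$, $B$ and the noise may be. What counts is the contraction of $P$ and not the stretching of $X$, two effects that cannot be told apart for unitaries. For a lossy channel of transmissivity $\eta$, and for a phase-insensitive amplifier of intensity gain $g>1$, the sharp bounds at any temperature are, respectively,
\begin{equation}
\cC(\Lambda\rho)\le\cC(\rho)/\sqrt\eta,\qquad
\cC(\Lambda\rho)\le\cC(\rho)/\sqrt g .
\end{equation}
So the amplifier lowers every finite value of $\cC$. A phase shift that is not a multiple of $\pi$ has $C\neq0$ and unbounded gain. Discarding a mode has unbounded gain too, since $\mathrm{rank}\,D<N$.

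For a tensor product of channels obeying Eq.~(\ref{inc}), the factors $\lambda$ multiply and the states $\tau$ are tensored. Hence neither entangled inputs nor idle ancillary modes improve on Eqs.~(\ref{gC}) and (\ref{gS}).

\section{Many-copy case}
\label{many}

Equation (\ref{lawS}) need not be tight for a given channel. We now show that it is tight for any given pair of states when many copies are processed together. Let $\rho$ and $\omega$ be regular states of $N$ and $M$ modes, and let $r$ be real.

\emph{If $r>\cS(\omega)-\cS(\rho)$, there are channels $\Lambda_n$ with}
\begin{equation}
\label{conv}
\tfrac12\|\Lambda_n(\rho^{\otimes n})-\omega^{\otimes n}\|_1\to0 .
\end{equation}
\emph{Each is a dephasing-covariant channel followed by the squeezing $X\to e^rX$ of one mode per copy, so that $\kappa(\Lambda_n)=e^{nr}$. If $r<\cS(\omega)-\cS(\rho)$, the distance in Eq.~(\ref{conv}) tends to one for all channels with $\kappa(\Lambda_n)\le e^{nr}$. For pure $\omega$, both statements also hold with $\kappa_1$ in place of $\kappa$.}

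\subsection{Failure below the threshold}

Take $\rho_n$ from Eq.~(\ref{t2}), and the test $E_n$ built for $\omega$. By Eqs.~(\ref{t2}), (\ref{t3}) and (\ref{lawV}),
\begin{equation}
\tr[E_n\Lambda_n(\rho_n)]\le e^{n[r+\cS(\rho)-\cS(\omega)+5\delta]},
\end{equation}
which tends to zero for small $\delta$. So $\Lambda_n(\rho^{\otimes n})$ passes the test with vanishing probability, while $\omega^{\otimes n}$ passes it with probability tending to one. This proves the second statement. It covers $\kappa_1$ as well, since $\kappa\le\kappa_1$.

\subsection{Conversion above the threshold}

By Eq.~(\ref{sq}), undoing the final squeezers lowers $\cS(\omega)$ by $r$. So it suffices to assume $\cS(\omega)<\cS(\rho)$ and to achieve Eq.~(\ref{conv}) with dephasing-covariant channels.

This time we take the test $E_n$ for $\rho$, and the operator $\omega_n$ given by Eq.~(\ref{t2}) for $\omega$. Put
\begin{equation}
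a=e^{-n[\cS(\rho)-3\delta]},\qquad b=e^{n[\cS(\omega)+2\delta]} .
\end{equation}
For small $\delta$ and large $n$ we have $ab\le1/2$.

Divide $\mathbb{R}^{nN}$ and $\mathbb{R}^{nM}$ into cubes of the same volume $w$. A point is then a pair $(j,y)$, made of the label of a cube and a position inside it, and each Hilbert space factorizes as $\ell^2\otimes L^2(\text{cube})$. We identify the input and output cubes by a measure-preserving bijection, up to null sets. For $N\ne M$ this is done by regrouping binary digits. On either side let $J|j\rangle=|\varphi_j\rangle$, so that $J$ appends the constant wave function on the cube. As $w\to0$, $JJ^\dagger\to I$ strongly. Hence we can choose $w$ so small that $\epsilon\equiv aw\le1/n$ and
\begin{equation}
\label{disc}
\|J\varrho J^\dagger-\rho^{\otimes n}\|_1\le\frac1n,\quad
\|J\nu J^\dagger-\omega_n\|_1\le\frac1n ,
\end{equation}
where $\varrho=J^\dagger\rho^{\otimes n}J$ and $\nu=J^\dagger\omega_nJ$.

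Let $E=J^\dagger E_nJ$. Let $q$ be the diagonal state on $\ell^2$ whose entries $q_j$ are the probabilities of the cubes in $\omega^{\otimes n}$. Equations (\ref{t3a}) and (\ref{t2}) give
\begin{equation}
0\le E\le I,\quad|E_{jl}|\le\epsilon,\quad0\le\nu\le(b/w)\,q .
\end{equation}
Also $\nu_{jj}\le\tr[1_j(X)\omega_n]\le q_j$, because $Q_n$ is an indicator function and $\Pi_n\omega^{\otimes n}\le\omega^{\otimes n}$. Marking off-diagonal parts with a superscript ${\rm o}$, we define
\begin{equation}
\tilde E=\epsilon I+(1-\epsilon)E^{\rm o},\qquad\tilde\nu=q+\nu^{\rm o}.
\end{equation}
These bounds imply $(1-\epsilon)E\le\tilde E\le I$. They also imply that $\tilde\nu\ge\nu$ is a state, and that $\epsilon\tilde\nu\le(\epsilon+ab)q\le q$. Therefore
\begin{align}
\Phi(Z)&=\tr(\tilde EZ)\,\tilde\nu+\tr[(I-\tilde E)Z]\,\frac{q-\epsilon\tilde\nu}{1-\epsilon}\nonumber\\
&=\tr(Z)\,q+\tr(E^{\rm o}Z)\,\nu^{\rm o}\label{phi}
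\end{align}
is a channel on the labels. We take $\Lambda_n=\Phi\otimes\mathrm{id}$, which leaves the position inside the cube untouched. This part of the input cannot simply be discarded: a fixed state prepared in its place would keep the output coherence away from the incoherent limit.

The second line of Eq.~(\ref{phi}) shows that $\Phi(|j\rangle\langle j|)=q$ and $\Phi^\dagger(|l\rangle\langle l|)=q_lI$. For an input with distribution $p(j,y)$, both $\Lambda_n\circ\Delta$ and $\Delta\circ\Lambda_n$ therefore return the diagonal operator with weight $q_l\sum_jp(j,y)$ at $(l,y)$. So $\Lambda_n$ is exactly dephasing covariant.

As for the error,
\begin{equation}
\tr(\tilde E\varrho)\ge(1-\epsilon)\,\tr(E_nJ\varrho J^\dagger)\to1 ,
\end{equation}
so $\|\Phi(\varrho)-\tilde\nu\|_1\to0$. Also $\|\tilde\nu-\nu\|_1=1-\tr\,\nu\to0$. Since $\Lambda_n(J\varrho J^\dagger)=J\Phi(\varrho)J^\dagger$, Eqs.~(\ref{disc}) and (\ref{t2}) give Eq.~(\ref{conv}).

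Finally, let $\omega$ be pure. Then $\omega_n$ has rank one, and Eq.~(\ref{VC}) gives $w\sum_{j,l}|\nu_{jl}|\le\cC(\omega_n)=\cV(\omega_n)\le b$. The moduli of the entries of $\Phi(|j\rangle\langle l|)$ thus add up to one for $j=l$, and to at most $\epsilon b/w=ab<1$ for $j\ne l$. By the triangle inequality $\Lambda_n$ never increases $\cC$, so $\kappa_1=\kappa=1$. This completes the proof.

\subsection{Thermal and squeezed states}

A flat wave function of width $\ell$ has $\cS=\ln\ell$. So $e^{\cS(\rho)}$ is the supremum of the widths of the flat packets that can be distilled from $\rho$, copy for copy and without squeezing. It is also the infimum of the widths from which $\rho$ can be formed. A negative $\cS$ just means a width smaller than one.

Thermal states and squeezed states are the two physical routes to incoherence in Ref.~\cite{AL23}. Equating their values of $\cS$, a thermal state with mean photon number $\bar n$ corresponds to the squeezed vacuum whose $X$ quadrature has standard deviation
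\begin{equation}
\sigma_{\bar n}=\frac{\sqrt{1+2\bar n}}{2}\,\frac{\bar n^{\bar n}}{(1+\bar n)^{1+\bar n}} .
\end{equation}
Each can be converted into the other with arbitrarily little squeezing per copy, so the two families are the same resource.

\section{Conclusions}

We have extended the squeezing law for quadrature coherence to all channels, through the factor by which a channel expands diagonal operators. For Gaussian channels the picture is complete. Either the gain is unbounded, or it equals that of a squeezer supplemented with one explicit Gaussian ancilla, for both quantifiers. For many copies, the relative entropy alone fixes the threshold for conversion, and any deficit can be paid with squeezing.

Two questions remain open. The $l_1$ gain of a general non-Gaussian channel has only been bounded from below. Also, our converting channels are collective and non-Gaussian, and we have placed no limit on the energy they use. It would be of interest to know how closely simple optical devices can approach the same threshold.

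\end{document}
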